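\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A short proof of blowup for high dimensional NLW]{A short proof of finite time blowup for high dimensional wave systems with bounded smooth nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that in dimensions $d \geq 11$, a wave system
$$ \Box u = f(u) $$
for a field $u \colon \R^{1+d} \to \R^m$ with $m \geq 2$ can blow up in finite time, even though $f$ and all of its derivatives are bounded. We give a short proof of this theorem. In place of an infinite cascade of specially designed free waves, we use a single explicit integral: each of the two components of $u$ is a spherical average of truncated plane waves with a power law profile. The injectivity needed to recover $f$ from $u$ then comes from H\"older's inequality.
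\end{abstract}

\maketitle

\section{Introduction}

Let $\Box := -\partial_t^2 + \Delta_x$ be the wave operator on $\R^{1+d}$. We study $\R^m$-valued solutions of
\begin{equation}\label{boxu}
\Box u = f(u),
\end{equation}
where $f \colon \R^m \to \R^m$ is smooth, vanishes at the origin, and has bounded derivatives of every order (including order zero). We will solve this equation backwards in time. The only results on \eqref{boxu} that we quote are the following two textbook consequences of the energy method, which hold in every dimension; see e.g.\ \cite[Chapter I]{sogge} and \cite[Proposition 3.3]{tao-book}.
\begin{itemize}
\item[(A)] (Local existence) Given smooth initial position and velocity at a time $t_0$, supported in $\{|x| \leq R\}$, there exist $T \in [-\infty,t_0)$ and a smooth solution on $(T,t_0] \times \R^d$ with these data. It is supported in $\{|x| \leq R+t_0-t\}$, and it is unbounded if $T$ is finite.
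\item[(B)] (Uniqueness in cones) Let $0<t_1<t_0$. If two smooth solutions on $\{(t,x) : t_1 \leq t \leq t_0, |x| \leq t\}$ have the same position and velocity at time $t_0$, then they coincide.
\end{itemize}

For $d \leq 9$ the time $T$ in (A) is never finite. This goes back to work of Heinz, Pecher, Brenner, and von Wahl \cite{heinz}, \cite{pecher}, \cite{brenner}, \cite{wahl}; a proof under the present hypotheses is in \cite[Appendix A]{tao}. In the opposite direction, Tao \cite[Theorem 1.1]{tao} established the following result.

\begin{theorem}[Blowup in eleven and more dimensions]\label{main}
For all integers $d \geq 11$ and $m \geq 2$, there are a smooth map $f \colon \R^m \to \R^m$ with $f(0)=0$ and all derivatives bounded, a time $\kappa>0$, and a smooth solution $u \colon (0,\kappa] \times \R^d \to \R^m$ of \eqref{boxu} that is unbounded in every neighbourhood of $(0,0)$. In particular, $u$ has no smooth continuation to $(0,0)$.
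\end{theorem}

The proof in \cite{tao}, which is the only earlier one known to us, sums infinitely many rescaled and truncated copies of one free wave, at doubly exponentially growing frequencies. To define $f$, one has to show that this sum never returns to the values that it takes where $\Box u \neq 0$. This is achieved by building a free wave whose range avoids a quadrant and has a corner of a prescribed shape, and then comparing the contributions of the different scales. The strong Huygens principle, dispersive estimates, and a lemma on radial functions near the time axis are also used.

The purpose of this paper is to give a proof that needs none of these ingredients. Take $d=11$ and $m=2$, and let $\chi \colon \R \to [0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. In a backwards light cone $\{0<t\leq\kappa, |x| \leq t\}$, our solution is $u = (u_{\alpha_1},u_{\alpha_2})$, where
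\begin{equation}\label{ansatz}
u_\alpha(t,x) := \int_{S^{10}} (t+x\cdot\omega)^{-\alpha}\, \chi\left(\frac{t+x\cdot\omega}{t^\beta}\right) d\omega,
\qquad \alpha_1 := \frac32, \quad \alpha_2 := \frac85, \quad \beta := \frac52.
\end{equation}
Here $d\omega$ is the rotation invariant probability measure, and the integrand is zero when $t+x\cdot\omega \leq t^\beta$. For small $t$ we have $u(t,0) = (t^{-3/2},t^{-8/5})$, so the blowup is evident. What has to be proved is that $\Box u$ is a function of $u$ with bounded derivatives.

Let us explain informally where the exponents come from, working in a general dimension $d$. Without the cutoff, $u_\alpha$ would be a free wave, homogeneous of degree $-\alpha$, with only finitely many derivatives at the boundary $|x|=t$ of the cone. The cutoff makes it smooth, at the price of an error $\Box u_\alpha$ in a layer of width about $t^\beta$ along this boundary. The error varies on the length scale $t^\beta$, over which $u_\alpha$ changes by about $t^{\beta-\alpha-1}$. For $f$ to have bounded derivatives, this change should be at least of unit size, so we need $\beta \leq \alpha+1$. Next, only a cap of directions $\omega$, of measure about $t^{(\beta-1)(d-1)/2}$, contributes to the error, and each such direction contributes $O(t^{-1-\beta(\alpha+1)})$. So $f$ should be bounded if $\beta(\frac{d-3}{2}-\alpha) \geq \frac{d+1}{2}$. When $d=11$ the two conditions read
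\begin{equation}\label{numerology}
\beta \leq \alpha+1, \qquad \beta(4-\alpha) \geq 6.
\end{equation}
With $\beta = \frac52$ they hold for $\frac32 \leq \alpha \leq \frac85$. This leaves room for two \emph{different} values of $\alpha$, and H\"older's inequality shows that homogeneous waves of two different degrees together determine $t$ and $|x|$.

\begin{remark}
The plan of choosing a spherically symmetric $u$ first, and then reading off $f$ by inverting $u$ on the support of $\Box u$, is due to Tao \cite{tao}. So are the exponents $\frac32$ and $\frac52$; the field \eqref{ansatz} can be viewed as a continuous version of his cascade. The reduction to a light cone is standard, and is used for instance in \cite[\S 2]{tao-super}. Averages of plane waves are classical \cite{john}, and homogeneous radial free waves serve as test functions in other blowup problems \cite{zhou}, \cite{isw}. Our contribution is the ansatz \eqref{ansatz} and the resulting proof of injectivity.
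\end{remark}

\begin{remark}
For $\beta = \alpha+1$, the second condition above is the same as the constraint found in \cite{tao}, and it cannot be met when $d=10$. We make no claim about that dimension, or about the scalar case $m=1$. Also, in contrast to \cite{tao}, the solution is explicit only in a light cone, and is continued outside of it by (A).
\end{remark}

\subsection{Notation}
Throughout, $\alpha$ stands for either of $\alpha_1,\alpha_2$. We write $X \lesssim Y$ if $|X| \leq CY$, and $X \sim Y$ if $X \lesssim Y \lesssim X$. The constant $C$ may depend on $\chi$ and on the number of derivatives being taken, and in Section \ref{nonlin} also on $\kappa$. For functions of two variables, $\nabla^k$ denotes the collection of all partial derivatives of order $k$, and $D$ denotes the Jacobian matrix.

\section{Two homogeneous solutions to the free wave equation}

Let $\mu$ be the distribution of the first coordinate of $\omega \in S^{10}$. This is the probability measure on $[-1,1]$ with density proportional to $(1-s^2)^4$, so
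\begin{equation}\label{mu}
\mu(\{s : 1+s \leq \eps\}) \lesssim \eps^5 \quad (\eps>0), \qquad \int (1+s)^{-\gamma}\,d\mu(s) < \infty \quad (\gamma<5).
\end{equation}
On the cone $\Gamma := \{(t,r) : t>0,\ 0 \leq r \leq t\}$, define
$$ W_\gamma(t,r) := \int (t+rs)^{-\gamma}\,d\mu(s) \qquad (0<\gamma<5). $$
Thus $W_\alpha(t,|x|)$ is the free wave obtained by deleting the cutoff from \eqref{ansatz}. On $\Gamma$ we have $t+rs \geq t(1+s)/2$. Since $\alpha+1<5$, it follows from \eqref{mu} that $W_\alpha$ is $C^1$ up to the boundary of $\Gamma$, and that its gradient may be computed under the integral sign.

\begin{lemma}[Homogeneous waves as coordinates]\label{free}
The map $W := (W_{\alpha_1},W_{\alpha_2})$ is injective on $\Gamma$, and $DW(1,1)$ is invertible.
\end{lemma}

\begin{proof}
Let $0<r\leq t$, and put $R_\alpha := W_{\alpha+1}/W_\alpha$. As $t+rs$ is not constant in $s$, H\"older's inequality shows that $\log W_\gamma(t,r)$ is strictly convex in $\gamma$. Hence $R_{\alpha_1} < R_{\alpha_2}$. Differentiating under the integral sign, and writing $rs = (t+rs)-t$, we find
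$$ \frac{\nabla W_\alpha}{\alpha W_\alpha} = \left(-R_\alpha, \frac{tR_\alpha-1}{r}\right). $$
The determinant of these two vectors is $(R_{\alpha_1}-R_{\alpha_2})/r \neq 0$, which gives the second claim. The same formula shows that
$$ Q := \frac{1}{\alpha_2}\log W_{\alpha_2} - \frac{1}{\alpha_1}\log W_{\alpha_1} $$
satisfies $\partial_r Q = t(R_{\alpha_2}-R_{\alpha_1})/r > 0$. Since $Q$ is continuous on $\Gamma$ and homogeneous of degree zero, it is a strictly increasing function of $r/t \in [0,1]$. So $W(t,r)$ determines $r/t$, and then $W_{\alpha_1}(t,r) = t^{-\alpha_1}W_{\alpha_1}(1,r/t)$ determines $t$.
\end{proof}

\section{Constructing the solution}

For $t>0$ and $y \in \R$, set
$$ G_\alpha(t,y) := y^{-\alpha}\chi(y/t^\beta), \qquad H_\alpha := -(\partial_t^2+2\partial_t\partial_y)G_\alpha, $$
with $G_\alpha=0$ for $y \leq t^\beta$. These functions are smooth, so \eqref{ansatz} defines a smooth function on all of $(0,\infty) \times \R^{11}$. For a unit vector $\omega$, the $\partial_y^2$ terms cancel when we apply $\Box$ to $G_\alpha(t,t+x\cdot\omega)$, leaving $H_\alpha(t,t+x\cdot\omega)$. Therefore $u_\alpha(t,x) = U_\alpha(t,|x|)$ and $\Box u_\alpha(t,x) = F_\alpha(t,|x|)$, where
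\begin{equation}\label{UF}
U_\alpha(t,r) := \int G_\alpha(t,t+rs)\,d\mu(s), \qquad F_\alpha(t,r) := \int H_\alpha(t,t+rs)\,d\mu(s).
\end{equation}
We write $U := (U_{\alpha_1},U_{\alpha_2})$ and $F := (F_{\alpha_1},F_{\alpha_2})$. To leave room for a cutoff later, we estimate these functions on the slightly widened cone
$$ \Omega := \{(t,r) : 0<t<1/4,\ 0 \leq r < t+3t^\beta\}. $$
Note that $3t^\beta < t$ and $r<2t$ on $\Omega$.

\begin{proposition}[Size of $U$ and $F$]\label{size}
The following hold on $\Omega$.
\begin{itemize}
\item[(i)] $U_\alpha \sim t^{-\alpha}$, and $|\nabla^{k+1}U_\alpha| \lesssim t^{-\alpha-1-\beta k}$ for all $k \geq 0$.
\item[(ii)] $F=0$ when $r \leq t-2t^\beta$, and $|\nabla^k F| \lesssim t^{-\beta k}$ for all $k \geq 0$.
\item[(iii)] Suppose that $p_n \in \Omega$, $\lambda_n \to 0^+$, and $p_n/\lambda_n \to p = (t,r)$ with $t>0$. Then $p \in \Gamma$, and
$$ \lambda_n^\alpha U_\alpha(p_n) \to W_\alpha(p), \qquad \lambda_n^{\alpha+1}\nabla U_\alpha(p_n) \to \nabla W_\alpha(p). $$
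\end{itemize}
\end{proposition}

\begin{proof}
By induction, $t^j y^{\alpha+k}\partial_t^j\partial_y^k G_\alpha$ is a linear combination of the bounded functions $z^l\chi^{(l)}(z)$ of $z := y/t^\beta$, with $l \geq 1$ if $j \geq 1$. Thus $|\partial_t^j\partial_y^k G_\alpha| \lesssim t^{-j}y^{-\alpha-k}$ for $y>0$, and for $j \geq 1$ this derivative vanishes unless $t^\beta < y < 2t^\beta$. In that range $t^{-1} \leq y^{-1}$, so for $0<t<1/4$ we obtain
\begin{equation}\label{GH}
|\nabla^k G_\alpha| \lesssim y^{-\alpha-k}\,1_{y>t^\beta}, \qquad |\nabla^k H_\alpha| \lesssim t^{-1-\beta(\alpha+1+k)}\,1_{t^\beta<y<2t^\beta}.
\end{equation}
Since $|s| \leq 1$, the same bounds hold for the $(t,r)$-derivatives of the integrands in \eqref{UF}, with $y = t+rs$. Moreover, on $\Omega$ we have
\begin{equation}\label{key}
y = t+rs \geq t(1+s)/4 \quad \text{whenever } y>t^\beta.
\end{equation}
Indeed, we already saw this for $r \leq t$, while for $r>t$ we have $t(1+s) \leq r(1+s) = y+(r-t) \leq 4y$.

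By \eqref{GH} and \eqref{key}, the integrands of $U_\alpha$ and $\nabla^{k+1}U_\alpha$ are bounded by constant multiples of
\begin{equation}\label{dom}
t^{-\alpha}(1+s)^{-\alpha} \quad \text{and} \quad t^{-\alpha-1-\beta k}(1+s)^{-\alpha-1}
\end{equation}
respectively. With \eqref{mu}, this gives the upper bounds in (i). For the lower bound we keep only $s \in [0,1]$, where $2t^\beta \leq t \leq y \leq 3t$, and get $U_\alpha \geq \frac12(3t)^{-\alpha}$.

If $r \leq t-2t^\beta$, then $y \geq 2t^\beta$ for all $s$, and so $F=0$. In general, \eqref{key} shows that only those $s$ with $1+s \leq 8t^{\beta-1}$ contribute to $\nabla^k F_\alpha$. Hence by \eqref{mu} and \eqref{GH},
$$ |\nabla^k F_\alpha| \lesssim t^{5(\beta-1)}\,t^{-1-\beta(\alpha+1+k)} = t^{\beta(4-\alpha)-6}\,t^{-\beta k}, $$
and (ii) follows from the second inequality in \eqref{numerology}.

For (iii), write $p_n = (t_n,r_n)$. As $t_n^\beta/\lambda_n \to 0$, we have $p \in \Gamma$. For each fixed $s>-1$ we have $(t_n+r_ns)/\lambda_n \to t+rs>0$, so $t_n+r_ns > 2t_n^\beta$ for large $n$. Then $G_\alpha$ equals $y^{-\alpha}$ near $(t_n,t_n+r_ns)$. The rescaled integrands therefore converge pointwise to those of $W_\alpha(p)$ and $\nabla W_\alpha(p)$, and \eqref{dom} lets us apply the dominated convergence theorem.
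\end{proof}

For $0<\kappa \leq 1/12$, consider the open layer
$$ L := \{(t,r) : 0<t<3\kappa,\ |r-t|<3t^\beta\} \subset \Omega. $$
When magnified by the factor $1/t$, points of this layer approach $(1,1)$ as $t \to 0$. This allows us to transfer Lemma \ref{free} from $W$ to $U$.

\begin{proposition}[Invertibility of $U$ on $L$]\label{inv}
If $\kappa$ is small enough, then:
\begin{itemize}
\item[(i)] $|\det DU| \gtrsim t^{-\alpha_1-\alpha_2-2}$ on $L$.
\item[(ii)] If $p \in L$ and $p' \in \Omega$ satisfy $U(p)=U(p')$, then $p=p'$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p_n = (t_n,r_n)$ be any sequence with $t_n \to 0^+$ and $|r_n-t_n|<3t_n^\beta$. Then $p_n/t_n \to (1,1)$, so Proposition \ref{size}(iii) and Lemma \ref{free} give
$$ t_n^{\alpha_1+\alpha_2+2}\det DU(p_n) \to \det DW(1,1) \neq 0. $$
This proves (i).

If (ii) failed for arbitrarily small $\kappa$, there would be such a sequence $p_n$, and points $p_n' = (t_n',r_n') \in \Omega$ with $p_n' \neq p_n$ and $U(p_n') = U(p_n)$. Proposition \ref{size}(i) forces $t_n' \sim t_n$, so along a subsequence $p_n'/t_n$ converges to a point $p'$ with positive time coordinate. By Proposition \ref{size}(iii) we have $p' \in \Gamma$ and $W(p') = W(1,1)$. Hence $p' = (1,1)$ by Lemma \ref{free}.

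Join $p_n$ and $p_n'$ by a path that starts at the earlier of the two points, increases $t$ with $r$ fixed, and then changes $r$ with $t$ fixed. This path lies in $\Omega$, has length at most $2|p_n'-p_n|$, and shrinks to $(1,1)$ after division by $t_n$. Proposition \ref{size}(iii) applies to any sequence of points on these paths, so $t_n^{\alpha+1}\nabla U_\alpha \to \nabla W_\alpha(1,1)$ uniformly on them. Integrating along the path, we get
$$ 0 = t_n^{\alpha+1}\bigl(U_\alpha(p_n')-U_\alpha(p_n)\bigr) = \nabla W_\alpha(1,1)\cdot(p_n'-p_n) + o(|p_n'-p_n|) $$
for both values of $\alpha$. For large $n$ this contradicts the invertibility of $DW(1,1)$.
\end{proof}

\section{Constructing the nonlinearity}\label{nonlin}

Fix $\kappa$ as in Proposition \ref{inv}. By the inverse function theorem, $U$ is a diffeomorphism from $L$ onto an open set $U(L) \subset \R^2$; let $U^{-1}$ denote its inverse. Set
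$$ \psi(t,r) := \left(1-\chi\left(\frac{t}{\kappa}\right)\right)\left(1-\chi\left(\frac{r-t}{t^\beta}\right)\right), $$
and define $f \colon \R^2 \to \R^2$ by
$$ f := (\psi F)\circ U^{-1} \ \text{ on } U(L), \qquad f := 0 \ \text{ elsewhere}. $$

\begin{proposition}[Properties of $f$]\label{fprop}
The map $f$ is smooth, has all derivatives bounded, and vanishes at the origin. The field $u = (u_{\alpha_1},u_{\alpha_2})$ solves \eqref{boxu} in the cone $\{0<t\leq\kappa, |x| \leq t\}$.
\end{proposition}

\begin{proof}
Let $p = (t,r)$ with $0<t\leq\kappa$ and $0 \leq r \leq t$. If $p \in L$, then $\psi(p)=1$, so $f(U(p)) = F(p)$. If $p \notin L$, then $r \leq t-3t^\beta$. In this case $F(p)=0$ by Proposition \ref{size}(ii), and $f(U(p))=0$ because $U(p) \notin U(L)$ by Proposition \ref{inv}(ii). This gives \eqref{boxu}. Also $f(0)=0$, since the components of $U$ are positive on $L$.

By Proposition \ref{size}(ii) and the choice of $\psi$, the function $\psi F$ vanishes on $L \setminus K$, where
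$$ K := \{(t,r) : 0<t\leq 2\kappa,\ |r-t| \leq 2t^\beta\} \subset L. $$
The set $U(K)$ is closed, because $K \cap \{t \geq \eps\}$ is compact for each $\eps>0$ and $|U| \to \infty$ as $t \to 0$. So $f$ is smooth on $U(L)$ and zero on $\R^2 \setminus U(K)$, and these two open sets cover $\R^2$.

It remains to bound the derivatives of $f$ on $U(L)$. Let $S^a$ be the space of smooth functions $g$ on $L$ such that $|\nabla^k g| \lesssim t^{a-\beta k}$ for all $k \geq 0$. Differentiation maps $S^a$ to $S^{a-\beta}$, and $S^a \subset S^b$ when $a \geq b$. By the product and chain rules, $S^a \cdot S^b \subset S^{a+b}$; a smooth function $\R \to \R$ composed with an element of $S^0$ lies in $S^0$; and if $g \in S^a$ and $|g| \gtrsim t^a$, then $1/g \in S^{-a}$.

We have $r-t \in S^\beta$, $t^{-\beta} \in S^{-\beta}$ and $t \in S^0$, so $\psi \in S^0$. By Proposition \ref{size}, the components of $\psi F$ lie in $S^0$, and those of $\nabla U_\alpha$ lie in $S^{-\alpha-1}$. Proposition \ref{inv}(i) then gives $1/\det DU \in S^{\alpha_1+\alpha_2+2}$. By Cramer's rule, each entry of $(DU)^{-1}$ lies in $S^{\alpha_1+1}$ or $S^{\alpha_2+1}$, and hence in $S^\beta$ by the first inequality in \eqref{numerology}. Now for any $g \in S^0$ we have
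$$ D(g \circ U^{-1}) = \bigl(Dg\,(DU)^{-1}\bigr)\circ U^{-1}, $$
and the entries of $Dg\,(DU)^{-1}$ lie in $S^{-\beta}\cdot S^\beta \subset S^0$. Thus the class of functions $g \circ U^{-1}$ with $g \in S^0$ is closed under differentiation. It consists of bounded functions and contains the components of $f|_{U(L)}$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $d \geq 11$ and $m \geq 2$, regard $u$ as a function on $(0,\infty)\times\R^d$ that is independent of $x_{12},\dots,x_d$, and append $m-2$ zero components to it. Replace $f$ by $z \mapsto (f(z_1,z_2),0,\dots,0)$. By Proposition \ref{fprop}, $u$ still solves \eqref{boxu} in the cone $\{0<t\leq\kappa, |x| \leq t\}$.

Multiply $u(\kappa,\cdot)$ and $\partial_t u(\kappa,\cdot)$ by a smooth compactly supported function equal to $1$ on $\{|x| \leq \kappa\}$. Let $v \colon (T,\kappa]\times\R^d \to \R^m$ be the solution provided by (A) for these data. By (B), $v(t,0) = u(t,0)$ for $\max(T,0)<t\leq\kappa$. As $|u(t,0)| \to \infty$ when $t \to 0^+$, we must have $T \geq 0$. So by (A), $v$ is unbounded and has bounded support. A sequence of points along which $|v| \to \infty$ therefore has a limit point, which must be of the form $(T,x_0)$. The translate $v(T+t,x_0+x)$, defined on $(0,\kappa-T]\times\R^d$, is the required solution.
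\end{proof}

\end{document}
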